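\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\spn}[1]{\|#1\|_{\mathrm{sp}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[Sharp error terms for additive convolutions]{Sharp error terms for additive convolutions of sums of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_{a,b}(n)$ be Ramanujan's additive convolution of $\sigma_a$ and $\sigma_b$, and put $\nu=(a+b+1)/2$. For $b-a>3/2$, Lemke Oliver, Shrestha and Thorne expanded $S_{a,b}(n)$ with an error of $O(n^{\nu+1/4+\epsilon})$, and they suggested that the truth is $O(n^{\nu+\epsilon})$.

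We give an expansion for all positive $a$ and $b$ with an error of $O(n^{\nu+\theta+\epsilon})$, where $\theta\le 7/64$ is the exponent in the Ramanujan--Petersson problem for Maass forms on $\SL_2(\ZZ)$, and we prove that $\theta$ cannot be replaced by a smaller number. We also prove the bound $O(n^{\nu+\epsilon})$ unconditionally in mean square, and show that it is sharp except in the nine cases where Ramanujan found an exact identity.
\end{abstract}

\maketitle

\section{Introduction}

Write $\sigma_a(n)=\sum_{d\mid n}d^a$. For real numbers $b\ge a>0$, put
\[
S_{a,b}(n):=\sum_{k=1}^{n-1}\sigma_a(k)\sigma_b(n-k),\qquad \nu:=\frac{a+b+1}{2}.
\]
Ramanujan \cite{Ram} found an asymptotic formula for $S_{a,b}(n)$ when $a$ and $b$ are odd integers. For the nine odd pairs with $a+b\in\{2,4,6,8,12\}$ his formula is exact; for example, $120\,S_{3,3}(n)=\sigma_7(n)-\sigma_3(n)$. For the other odd pairs the discrepancy is a coefficient of a holomorphic cusp form. By Deligne's theorem it is $O(n^{\nu+\epsilon})$, roughly the square root of the main term.

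For general $a$ and $b$, the leading term was established by Ingham \cite{Ing}. Halberstam \cite{Hal1,Hal2} obtained a power saving, and also lower order terms when $a+b<1$. Lemke Oliver, Shrestha and Thorne \cite{LST} then found a longer expansion. To describe it, let
\begin{align*}
\calM_{a,b}(n):={}&\frac{\Gamma(a+1)\Gamma(b+1)}{\Gamma(a+b+2)}\frac{\zeta(1+a)\zeta(1+b)}{\zeta(2+a+b)}\sigma_{1+a+b}(n)
+\frac{\zeta(1-a)\zeta(1+b)}{(b+1)\zeta(2-a+b)}n^a\sigma_{1-a+b}(n)\\
&+\frac{\zeta(1+a)\zeta(1-b)}{(a+1)\zeta(2+a-b)}n^b\sigma_{1+a-b}(n)
+\frac{\zeta(1-a)\zeta(1-b)}{\zeta(2-a-b)}n^{a+b}\sigma_{1-a-b}(n),
\end{align*}
where the third term is present only if $b<a+1$, and the fourth only if $a+b<1$. In terms of the Hurwitz zeta function, let
\begin{equation}\label{eq:Zd}
Z_d(s;n):=\sum_{\substack{k\ge1\\ k\equiv n\ (d)}}\frac{\sigma_a(k)}{k^s}
=d^{a-2s}\sum_{\substack{1\le e_1,e_2\le d\\ e_1e_2\equiv n\ (d)}}\zeta(s-a,e_1/d)\,\zeta(s,e_2/d),
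\end{equation}
and set
\begin{equation}\label{eq:Res}
\Res(-m):=(-1)^m\binom bm n^{b-m}\sum_{d\ge1}d^{-b}Z_d(-m;n).
\end{equation}
The main theorem of \cite{LST} states that if $b-a>3/2$, then
\begin{equation}\label{eq:LST}
S_{a,b}(n)=\calM_{a,b}(n)+\sum_{0\le m<\frac{b-a}2-\frac34}\Res(-m)+O(n^{\nu+\frac14+\epsilon}).
\end{equation}
It gives the error $O(n^{\nu+1/2+\epsilon})$ when $\max\{a,2-a\}<b\le a+3/2$. Its authors expected that $O(n^{\nu+\epsilon})$ would follow from a conjecture of Selberg, and speculated that $O(n^{\nu+1/12+\epsilon})$ might be within reach.

\medskip
We improve these error terms, cover all parameters, and determine how far the exponent can be lowered. Let $\theta$ be the least number such that the Hecke eigenvalues of every Hecke--Maass cusp form $f$ on $\SL_2(\ZZ)$ satisfy $|\lambda_f(n)|\le\sigma_0(n)n^\theta$ for all $n$. The Ramanujan--Petersson conjecture for these forms asserts that $\theta=0$, and Kim and Sarnak \cite{KS} proved that $\theta\le7/64$.

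Fix a smooth function $W$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and truncate \eqref{eq:Res} to the finite sum
\[
R_m(n;D):=(-1)^m\binom bm n^{b-m}\sum_{d\ge1}W(d/D)\,d^{-b}Z_d(-m;n).
\]

\begin{theorem}\label{thm:1}
For all real $b\ge a>0$,
\[
S_{a,b}(n)=\calM_{a,b}(n)+\sum_{0\le m<\frac{b-a}2}R_m(n;\sqrt n)+O(n^{\nu+\theta+\epsilon}).
\]
\end{theorem}

All but at most one of these finite sums can be completed. Write
\[
b-a=2M+\beta,\qquad M\in\ZZ_{\ge0},\quad -1<\beta\le1.
\]
For $0\le m<M$ we show that $\lim_{D\to\infty}R_m(n;D)$ exists. By partial summation it equals \eqref{eq:Res} whenever that series converges, so we again call it $\Res(-m)$. Put
\[
E_{a,b}(n):=S_{a,b}(n)-\calM_{a,b}(n)-\sum_{0\le m<M}\Res(-m).
\]

\begin{theorem}\label{thm:2}
Let $b\ge a>0$. If $a$ is an odd integer or $\beta\le0$, then $E_{a,b}(n)\ll n^{\nu+\theta+\epsilon}$. Otherwise,
\[
E_{a,b}(n)\ll n^{\nu+\theta+\frac\beta6(1-4\theta)+\epsilon}\ll n^{\nu+\frac7{64}+\frac{3\beta}{32}+\epsilon}.
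\]
\end{theorem}

Thus the exponents $1/4$ and $1/2$ of \cite{LST} become at most $13/64$. On average over $n$ we obtain the expected bound, with no hypothesis, together with a matching lower bound.

\begin{theorem}\label{thm:3}
For all real $b\ge a>0$, we have $\sum_{n\le N}|E_{a,b}(n)|^2\ll N^{2\nu+1+\epsilon}$. Unless $(a,b)$ is one of Ramanujan's nine pairs, the same sum is $\gg N^{2\nu+1}$ for all large $N$.
\end{theorem}

For individual $n$, the appearance of $\theta$ is unavoidable.

\begin{theorem}\label{thm:4}
Suppose that $a>0$ and $b\ge a+1$ are not both odd integers.

1. If $a$ is an odd integer, then
\[
\limsup_{n\to\infty}\frac{\log|E_{a,b}(n)|}{\log n}=\nu+\theta.
\]
For every other $a$, this holds for all but countably many of the $b$ with $\beta\le0$.

2. If $E_{a,b}(n)\ll n^{\nu+\epsilon}$ for every $\epsilon>0$, then the Ramanujan--Petersson conjecture holds for all but finitely many even Hecke--Maass cusp forms on $\SL_2(\ZZ)$. If also one of $a,b$ is an odd integer, it holds for all Hecke--Maass cusp forms on $\SL_2(\ZZ)$.
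\end{theorem}

In particular, the exponent $1/12$ proposed in \cite{LST} would improve the Kim--Sarnak bound. For the sum that arose there from counting square-tiled surfaces, we obtain
\[
S_{1,2}(n)=\frac{\zeta(2)\zeta(3)}{12\,\zeta(5)}\sigma_4(n)-\frac16n\sigma_2(n)+O(n^{2+\theta+\epsilon}),
\]
where the previous error was $O(n^{5/2+\epsilon})$. This formula holds with error $O(n^{2+\epsilon})$ if and only if $\theta=0$.

\medskip
Our upper bounds use spectral theory, following a suggestion of Humphries recorded in \cite{LST}. The spectral treatment of divisor convolutions is due to Kuznetsov \cite{Kuz} and Motohashi \cite{Mot}. The closest precedent for Theorem \ref{thm:1} is Motohashi's treatment of $a=b=0$, which gives the error $O(n^{1/2+\theta+\epsilon})$. We also use the method of Deshouillers and Iwaniec \cite{DI} for sums of Kloosterman sums, and a smoothed hyperbola method similar to that of Meurman \cite{Meu}. Fedosova and Klinger-Logan \cite{FK} have recently obtained exact identities for complex indices, but for generally infinite sums with weights chosen so that no Maass forms occur.

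Section \ref{sec:aut} collects the automorphic input. In Section \ref{sec:main} we prove a theorem which contains all of our upper bounds. In Section \ref{sec:corr} we compute the correlation of $E_{a,b}$ with a cusp form, and in Section \ref{sec:lower} we deduce the lower bounds. Section \ref{sec:last} describes what remains open.

Throughout, $\epsilon>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $a$, $b$, $\epsilon$ and anything described as fixed. We write $e(x)=e^{2\pi ix}$ and $\tilde g(s)=\int_0^\infty g(x)x^{s-1}\,dx$.

\section{Background from automorphic forms}\label{sec:aut}

Let $\Kl(n,l;c)$ be the Kloosterman sum, let $r_c(n)=\Kl(n,0;c)$, and let $\tau_v(n)=n^{-v}\sigma_{2v}(n)=\tau_{-v}(n)$. We recall that
\begin{equation}\label{eq:ramsum}
\sum_{c\ge1}\frac{r_c(j)}{c^{z}}=\frac{\sigma_{1-z}(|j|)}{\zeta(z)}\quad(j\ne0),\qquad
\sum_{c\ge1}\frac{r_c(0)}{c^{z}}=\frac{\zeta(z-1)}{\zeta(z)}.
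\end{equation}

\subsection{Properties of the spectrum}

Let $\calF$ consist of the following forms on $\SL_2(\ZZ)$:
\begin{itemize}
\item the Hecke--Maass cusp forms, with Laplace eigenvalue $\frac14+t_f^2>\frac14$ and parity $\iota_f=\pm1$;
\item the Eisenstein series, with $t_f\in\RR$, $\lambda_f=\tau_{it_f}$ and $\iota_f=1$;
\item the holomorphic Hecke cusp forms of each weight $k$, with $t_f=i(k-1)/2$ and $\iota_f=0$.
\end{itemize}
All of them have real eigenvalues with $|\lambda_f(n)|\le\sigma_0(n)n^\theta$. The measure $df$ gives a cusp form the mass $1/L(1,\mathrm{sym}^2f)$, and equals $dt/(2\pi|\zeta(1+2it)|^2)$ on Eisenstein series. For holomorphic $f$ put $J_f^+=2\pi i^kJ_{k-1}$ and $J_f^-=0$. For other $f$ put
\[
J_f^+=\frac{\pi i}{\sinh\pi t_f}(J_{2it_f}-J_{-2it_f}),\qquad J_f^-=4\iota_f\cosh(\pi t_f)K_{2it_f}.
\]
For a cusp form $F\in\calF$, put
\[
B^+(w)=\cos(\pi w)\Gamma(w+it_F)\Gamma(w-it_F),\quad B^-(w)=\iota_F\cosh(\pi t_F)\Gamma(w+it_F)\Gamma(w-it_F).
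\]
These are holomorphic for $\Re w>0$, and are $O((1+|w|)^{2\Re w-1})$ in closed vertical strips there. In weight $k=2\kappa+1$, the reflection formula gives $B^+(w)=\pi i^k\Gamma(\kappa+w)/\Gamma(\kappa+1-w)$.

The next lemma lists the known results that we need. For the first three, see \cite[Theorem 1, Lemma 7.1, Theorem 2]{DI} and \cite[Chapter 2]{MotBook}. For the fourth, see \cite[Appendix A]{KMV}, and for the last, \cite[Chapter 5]{IK}.

\begin{lemma}\label{lem:facts}
Fix a cusp form $F\in\calF$. For $\phi\in C_c^\infty(0,\infty)$, let $\phi^\pm(f)=\int_0^\infty\phi(x)J_f^\pm(x)\frac{dx}x$.
\begin{itemize}
\item {\upshape (Kuznetsov formula)} For $n,l\ge1$,
\[
\sum_{c\ge1}\frac{\Kl(n,\pm l;c)}c\,\phi\Big(\frac{4\pi\sqrt{nl}}c\Big)=\int_\calF\phi^\pm(f)\lambda_f(n)\lambda_f(l)\,df.
\]
\item {\upshape (Bessel transforms)} If $\phi$ is supported on $x\asymp X$ and $\phi^{(j)}\ll X^{-j}$ for $j\le2$, then $\phi^\pm(f)\ll(1+|\log X|)/(1+X)$, uniformly in $f$.
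\item {\upshape (Large sieve)} For $T,L\ge1$,
\[
\int_{|t_f|\le T}\Big|\sum_{l\le L}\alpha_l\lambda_f(l)\Big|^2df\ll L^\epsilon(T^2+L)\sum_{l\le L}|\alpha_l|^2.
\]
In particular, the set $|t_f|\le T$ has measure $O(T^2)$.
\item {\upshape (Additive twists)} For $(h,c)=1$, the series $L(z,F,h/c)=\sum_n\lambda_F(n)e(nh/c)n^{-z}$ continues to an entire function of polynomial growth in vertical strips, and
\begin{equation}\label{eq:twist}
L(1-w,F,h/c)=2c^{2w-1}(2\pi)^{-2w}\sum_\pm B^\pm(w)L(w,F,\mp\bar h/c).
\end{equation}
\item {\upshape (Rankin--Selberg theory)} For $f\in\calF$, the series $\sum_n\lambda_F(n)\lambda_f(n)n^{-z}$ equals $L(z,F\times f)/\zeta(2z)$. It is holomorphic for $\Re z\ge3/4$, apart from a simple pole at $z=1$ which occurs exactly when $f=F$. Away from the pole it is $\ll((1+|z|)(1+|t_f|))^{A_0}$ there, with $A_0\geq 1$ absolute. Moreover $\sum_{n\le N}\lambda_F(n)^2\ll N$, and $L(x,F)\ne0$ for $x\ge1$.
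\end{itemize}
\end{lemma}

\subsection{Norms and correlations}

Let $N\ge2$, and let $\xi$ be a function on the integers $1\le n\le N$. Write $\|\xi\|_\infty=\max|\xi(n)|$ and $\|\xi\|_2^2=N^{-1}\sum|\xi(n)|^2$. We introduce a third norm, which measures how efficiently $\xi$ can be expanded in Hecke eigenvalues.

For a function $\Theta$ on $\calF$ and $T=1,2,4,\dots$, let $\|\Theta\|_{(T)}$ be its $L^2$ norm on $T\le1+|t_f|<2T$. When $\|\Theta\|_*:=\sum_TT\|\Theta\|_{(T)}$ is finite, put $\xi_\Theta(n)=\int\Theta(f)\lambda_f(n)\,df$. Define
\[
\spn\xi:=\inf_\Theta\big(\|\Theta\|_*+N\|\xi-\xi_\Theta\|_\infty\big).
\]
The Cauchy--Schwarz inequality gives $\xi_\Theta(n)\ll n^{\theta+\epsilon}\|\Theta\|_*$, and the dual form of the large sieve gives
\begin{equation}\label{eq:dual}
\|\xi_\Theta\|_2\ll N^\epsilon\sum_T(1+TN^{-1/2})\|\Theta\|_{(T)}.
\end{equation}
Hence
\begin{equation}\label{eq:norms}
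\|\xi\|_\infty\ll N^{\theta+\epsilon}\spn\xi,\qquad\|\xi\|_2\ll N^\epsilon\spn\xi,\qquad\spn\xi\le N\|\xi\|_\infty.
\end{equation}

Next fix a cusp form $F\in\calF$, a prime $p$, and a smooth function $\omega$ supported in $[1/2,1]$ with integral $1$. For $q\in\{1,p,p^2,\dots\}$ with $q\le N$, put
\[
\ang\xi=\frac1N\sum_n\omega\Big(\frac nN\Big)\lambda_F(n)\xi(n),\qquad
\ang\xi_q=\frac qN\sum_{p\nmid m}\omega\Big(\frac{qm}N\Big)\lambda_F(m)\xi(qm).
\]
Then $\ang\xi\ll\|\xi\|_2$ and $\ang\xi_q\ll\|\xi\|_\infty$. The Hecke relations give
\begin{equation}\label{eq:hecke}
\sum_n\frac{\lambda_F(n)\tau_v(n)}{n^z}=\frac{L(z+v,F)L(z-v,F)}{\zeta(2z)}.
\end{equation}
For fixed $u\ge0$ and bounded $\Re v$, Mellin inversion on $\Re z=3/4$ therefore yields
\begin{equation}\label{eq:eiscorr}
\ang{n^{-u}\tau_v}\ll N^{-1/4}(1+|v|)^{O(1)}.
\end{equation}

\subsection{Sums of Kloosterman sums}

Given $Y>0$, write $\preccurlyeq$ for $\ll$ with an extra factor of $(N(1+Y))^\epsilon$. We say that $\xi$ \emph{has scale} $Y$ if, for each fixed $A\ge2$ and uniformly in $N$, $Y$ and $q$,
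\begin{equation}\label{eq:scale}
\spn\xi\preccurlyeq1+Y,\qquad\|\xi\|_2\preccurlyeq Y,\qquad\|\xi\|_\infty\preccurlyeq N^{1/4}Y^{3/2},\qquad|\ang\xi|+|\ang\xi_q|\preccurlyeq(qY^2)^A.
\end{equation}

\begin{lemma}\label{lem:kl}
Let $g$ be smooth and supported in $[1/2,2]$, and suppose that $\alpha_l\ll l^{-1-\eta}$ for a fixed $\eta>0$. Then
\[
\xi(n)=\frac1{\sqrt n}\sum_{l\ge1}\alpha_l\sum_{c\ge1}\Kl(n,\pm l;c)\,g\Big(\frac c{Y\sqrt n}\Big)
\]
has scale $Y$. Each implied constant is bounded by a multiple of some $C^j$ norm of $g$.
\end{lemma}

\begin{proof}
We may assume that $Y\ge1/(2\sqrt N)$, since otherwise $\xi=0$. The third estimate follows from Weil's bound $|\Kl(n,l;c)|\le\sigma_0(c)c^{1/2}(n,c)^{1/2}$.

For the first two, consider the terms with $L\le l<2L$. Put $X=4\pi\sqrt L/Y$, $x=4\pi\sqrt{nl}/c$ and $g_1(y)=yg(y)$. Then
\[
\frac1{\sqrt n}\,g\Big(\frac c{Y\sqrt n}\Big)=\frac Yc\,g_1\Big(\frac Xx\sqrt{l/L}\Big),
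\]
which vanishes unless $1/2\le x/X\le3$. Fix $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,3]$, and let $\phi_r(x)=\chi(x/X)(x/X)^{ir}$. By Mellin inversion and the Kuznetsov formula, these terms contribute $\xi_\Theta$, where
\[
\Theta(f)=\frac Y{2\pi}\int_\RR\tilde g_1(ir)\,\phi_r^\pm(f)\sum_{L\le l<2L}\alpha_l(l/L)^{-ir/2}\lambda_f(l)\,dr.
\]
The operator $(x\frac d{dx})^2\pm x^2$ is symmetric for $dx/x$ and multiplies $J_f^\pm$ by $-4t_f^2$. Applying it twice, we sharpen the bound of Lemma \ref{lem:facts} to
\[
\phi_r^\pm(f)\ll(1+|r|)^6\,\frac{1+|\log X|}{1+X}\Big(1+\frac{|t_f|}{1+X}\Big)^{-4}.
\]
The large sieve now gives
\[
\|\Theta\|_{(T)}\preccurlyeq\frac Y{1+X}\Big(1+\frac T{1+X}\Big)^{-4}(T+\sqrt L)\,L^{-1/2-\eta/2}.
\]
Since $XY\asymp\sqrt L$, we obtain $\|\Theta\|_*\preccurlyeq(1+Y)L^{-\eta/2}$ and $\sum_T\|\Theta\|_{(T)}\preccurlyeq YL^{-\eta/2}$. Summing over $L=1,2,4,\dots$ proves the first estimate. The second follows from \eqref{eq:dual}, because $(1+Y)N^{-1/2}\ll Y$.

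To bound $\ang\xi_q$, open the Kloosterman sum and detect $p\nmid m$ with additive characters. The sums over $m$ take the form $\sum_m\lambda_F(m)e(mh'/c')\psi(qm/N)$, where $(h',c')=1$, $c'\le pc$, and $\psi$ is supported in $[1/2,1]$ with bounded derivatives. Put $A'=A-3/2$. By Mellin inversion on $\Re z=-A'$ and \eqref{eq:twist}, each such sum is $\ll c\,(qc^2/N)^{A'}$. Therefore
\[
\ang\xi_q\ll\frac q{N^{3/2}}\sum_{c\le2Y\sqrt N}c^2(qY^2)^{A'}\ll qY^3(qY^2)^{A'}\le(qY^2)^A.
\]
The same argument gives $\ang\xi\ll Y^{2A}$.
\end{proof}

\section{The main theorem and its proof}\label{sec:main}

The upper bounds of the introduction all come from the following theorem and its proof. The third part will be used in Section \ref{sec:corr}.

\begin{theorem}\label{thm:main}
1. If $b\ge a>0$, there is a function $P(n)=n^{-\nu}\calM_{a,b}(n)+O(n^\epsilon)$ with $\ang P\ll N^{-1/4}$ such that
\[
\Big\|n^{-\nu}\Big(S_{a,b}(n)-\sum_{0\le m<\frac{b-a}2}R_m(n;\sqrt n)\Big)-P(n)\Big\|_{\mathrm{sp}}\ll N^\epsilon.
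\]

2. Let $a>0$ and $\Re b>a+2m+1$. Then $\Res(-m)=\lim_{D\to\infty}R_m(n;D)$ exists and is holomorphic in $b$, and $\spn{n^{-\nu}(\Res(-m)-R_m(n;\sqrt n))}\ll N^\epsilon$.

3. Let $a>0$. Then $\ang{n^{-\nu}S_{a,b}}\ll N^\epsilon$ locally uniformly for $\Re b>0$, and $\ang{n^{-\nu}\Res(-m)}\ll N^\epsilon$ locally uniformly for $\Re b>a+2m+1$.
\end{theorem}

In the proof, $a$ and $b$ are complex with positive real parts unless we say otherwise. Estimates for complex parameters are locally uniform, and exponents in them are to be read as real parts.

\subsection{Properties of the Estermann zeta function}

For $(h,c)=1$ let $\calD(s,h/c)=\sum_k\sigma_a(k)e(kh/c)k^{-s}$, so that
\begin{equation}\label{eq:ZD}
Z_d(s;n)=\frac1d\sum_{c\mid d}\ \sideset{}{^*}\sum_{h\bmod c}e(-nh/c)\,\calD(s,h/c).
\end{equation}
We use the following facts; see \cite[Lemma 3.7]{MotBook}. The function $\calD$ is holomorphic except for at most simple poles at $s_\alpha=1+\frac{a+\alpha}2$, for $\alpha=\pm a$, with residues $\zeta(1+\alpha)c^{-1-\alpha}$. For $\Re s<0$,
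\begin{equation}\label{eq:est}
\calD(s,h/c)=c^{1+a-2s}\sum_\pm\gamma_\pm(s)\sum_{l\ge1}\sigma_{-a}(l)\,l^{s-1}e(\mp l\bar h/c),
\end{equation}
where, with $G(s)=2(2\pi)^{2s-2-a}\Gamma(1-s)\Gamma(1+a-s)$,
\[
\gamma_+(s)=-G(s)\cos\pi\big(s-\tfrac a2\big),\qquad\gamma_-(s)=G(s)\cos\tfrac{\pi a}2.
\]
By Stirling's formula, $\gamma_\pm(s)\ll(1+|s|)^{1+a-2\Re s}$. By \eqref{eq:Zd}, $Z_d(s;n)\ll(d(1+|s|))^{O(1)}$ in vertical strips away from the poles.

For a function $\psi$ of bounded support, define
\[
\calZ[s,\psi](n):=n^{s-\frac{a+1}2}\sum_{d\ge1}\psi(d/\sqrt n)\,Z_d(s;n).
\]
In this notation,
\begin{equation}\label{eq:RZ}
n^{-\nu}R_m(n;Y\sqrt n)=(-1)^m\binom bm\calZ\big[-m,\ y^{-b}W(y/Y)\big](n).
\end{equation}

\begin{lemma}\label{lem:block}
Let $\psi(y)=g(y/Y)$, with $g$ as in Lemma \ref{lem:kl}. Suppose that $s=0$, or that $s$ lies on a fixed vertical line in $\Re s<0$. Then $Y^{2s-a}\calZ[s,\psi]$ has scale $Y$. Each implied constant is bounded by a polynomial in $|s|$ times a $C^j$ norm of $g$.
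\end{lemma}

\begin{proof}
If $\Re s<0$, insert \eqref{eq:ZD} and \eqref{eq:est}, and write $d=jc$. With $g_s(y)=y^{a-2s}g(y)$, we find that $Y^{2s-a}\calZ[s,\psi](n)$ equals
\[
\sum_{j\ge1}j^{2s-a-1}\sum_\pm\frac{\gamma_\pm(s)}{\sqrt n}\sum_{l\ge1}\frac{\sigma_{-a}(l)}{l^{1-s}}\sum_{c\ge1}\Kl(n,\pm l;c)\,g_s\Big(\frac c{(Y/j)\sqrt n}\Big).
\]
The bounds \eqref{eq:scale} increase with $Y$, and $\sum_j j^{2s-a-1}$ converges absolutely. The claim thus follows from Lemma \ref{lem:kl}.

For $s=0$ we may again assume that $Y\ge1/(2\sqrt N)$. Apply the three lines theorem, in each seminorm of \eqref{eq:scale}, to the vector-valued function $e^{s^2}Y^{2s-a}\calZ[s,\psi]$ on $-\eta\le\Re s\le1/2$. On the left edge we have the bounds \eqref{eq:scale}, each of which is at least $N^{-O(1)}$. On the right edge we have the trivial bound $(N(1+Y))^{O(1)}$. At $s=0$ we therefore lose a factor of $(N(1+Y))^{O(\eta)}$, and $\eta>0$ is arbitrary.
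\end{proof}

\subsection{A decomposition of the convolution}

Fix a smooth function $V$ on $[0,\infty)$ which vanishes for $x\ge2/3$ and satisfies $V(x)+V(1-x)=1$ on $[0,1]$. Then $S_{a,b}=S^*_{a,b}+S^*_{b,a}$, where
\[
S^*_{a,b}(n)=\sum_{1\le k<n}\sigma_a(k)\sigma_b(n-k)V(k/n).
\]
Passing to complementary divisors shows that, for $r\ge1$,
\[
\sigma_b(r)=\sum_{d\mid r}\Big(\frac rd\Big)^bW\Big(\frac d{\sqrt n}\Big)+\sum_{d\mid r}d^b\Big(1-W\Big(\frac r{d\sqrt n}\Big)\Big).
\]
Taking $r=n-k$, we obtain
\[
S^*_{a,b}(n)=n^{b/2}\sum_{d\ge1}\ \sum_{k\equiv n\ (d)}\sigma_a(k)\,\Phi\Big(\frac kn,\frac d{\sqrt n}\Big),
\]
where $\Phi=\Phi_1+\Phi_2$ and
\[
\Phi_1(x,y)=V(x)(1-x)^by^{-b}W(y),\qquad\Phi_2(x,y)=V(x)\,y^b\Big(1-W\Big(\frac{1-x}y\Big)\Big).
\]
Both functions vanish for $y\ge2$, and $\Phi_2=V(x)y^b$ for $y\le1/6$. Hence $\partial_x^i(y\partial_y)^j\Phi_1\ll y^{-b}$ and $\partial_x^i(y\partial_y)^j\Phi_2\ll y^b$.

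Let $\tilde\Phi(s,y)$ be the Mellin transform in $x$. Integration by parts continues it to all $s$, with at most simple poles at $s=-m$ for integers $m\ge0$. Since $V=1$ near $0$, the residues are
\[
(-1)^m\binom bmy^{-b}W(y)+\psi_m(y),\qquad\text{with }\psi_m(y)=\frac{\partial_x^m\Phi_2(0,y)}{m!}.
\]
In vertical strips away from the poles, $(y\partial_y)^j\tilde\Phi(s,y)\ll y^{-b}(1+|s|)^{-A}$ for any fixed $j$ and $A$.

By Mellin inversion, $n^{-\nu}S^*_{a,b}=\frac1{2\pi i}\int\calZ[s,\tilde\Phi(s,\cdot)]\,ds$ on a line far to the right. Fix an integer $m_0\ge|b-a|$ and move the line to $\Re s=-m_0-\frac12$. This gives
\begin{equation}\label{eq:decomp}
n^{-\nu}S^*_{a,b}=P_{a,b}+\sum_{m=0}^{m_0}\Big(n^{-\nu}R_m(n;\sqrt n)+\calZ[-m,\psi_m]\Big)+\frac1{2\pi i}\int_{(-m_0-\frac12)}\calZ[s,\tilde\Phi(s,\cdot)]\,ds,
\end{equation}
where $P_{a,b}$ is the sum of the residues at $s_{\pm a}$. We take $P=P_{a,b}+P_{b,a}$.

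\subsection{Analysis of the polar terms}

The function $\tilde W(u)=-u^{-1}\int W'(y)y^u\,dy$ decays rapidly in vertical strips. Its only pole is at $0$, with residue $1$, and the Mellin transform of $1-W$ is $-\tilde W(u)$ for $\Re u<0$. Put $\mathcal V_\alpha(z)=\int_0^1V(x)x^{(a+\alpha)/2}(1-x)^z\,dx$, which is entire in $z$ and bounded in vertical strips. The Mellin transform of $\tilde\Phi(s_\alpha,y)$ in $y$ is then
\[
\Psi_\alpha(u)=\tilde W(u-b)\,\mathcal V_\alpha(b)-\tilde W(-u-b)\,\mathcal V_\alpha(u+b).
\]
By \eqref{eq:ramsum} and \eqref{eq:ZD}, for $\Re u$ large we have
\begin{equation}\label{eq:resZ}
\sum_{d\ge1}d^{-u}\operatorname*{res}_{s=s_\alpha}Z_d(s;n)=\frac{\zeta(1+\alpha)\zeta(1+u)}{\zeta(2+\alpha+u)}\,\sigma_{-1-\alpha-u}(n).
\end{equation}
Writing $v=(1+\alpha+u)/2$, and integrating over a line far to the right, we obtain
\begin{equation}\label{eq:P}
P_{a,b}(n)=\sum_{\alpha=\pm a}\frac{\zeta(1+\alpha)}{2\pi i}\int\Psi_\alpha(u)\,\zeta(1+u)\,\frac{\tau_v(n)}{\zeta(1+2v)}\,du.
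\end{equation}
Thus $\ang P\ll N^{-1/4}$ by \eqref{eq:eiscorr}.

Now let $a$ and $b$ be real, and move the line in \eqref{eq:P} to $\Re v=\epsilon$. The new integral is $O(n^{2\epsilon})$. There is no pole at $u=0$, because $\Psi_\alpha(0)=0$. At $u=\alpha'\in\{b,-b\}$, the function $\Psi_\alpha$ has residue $\mathcal V_\alpha(\frac{b+\alpha'}2)$, and for small $\epsilon$ we cross this pole exactly when $1+\alpha+\alpha'>0$. Add the corresponding formula for $P_{b,a}$ and use $V(x)+V(1-x)=1$. We find that, up to $O(n^{\epsilon})$, the function $P(n)$ equals
\begin{equation}\label{eq:Mtau}
\sum_{\substack{\alpha=\pm a,\ \alpha'=\pm b\\1+\alpha+\alpha'>0}}\frac{\zeta(1+\alpha)\zeta(1+\alpha')}{\zeta(2+\alpha+\alpha')}\,\tau_{\frac{1+\alpha+\alpha'}2}(n)\int_0^1x^{\frac{a+\alpha}2}(1-x)^{\frac{b+\alpha'}2}\,dx.
\end{equation}
For $b\ge a$, this is $n^{-\nu}\calM_{a,b}(n)$, term by term. In particular $\ang{n^{-\nu}\calM_{a,b}}\ll N^{-1/4}$.

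\subsection{Error analysis}

Apply a smooth dyadic partition of unity in $y$ to the remaining terms of \eqref{eq:decomp}. Only $O(\log N)$ pieces $y\asymp Y$ are nonzero, and all have $Y\le4$. By Lemma \ref{lem:block} and \eqref{eq:RZ},
\begin{equation}\label{eq:Rscale}
n^{-\nu}R_m(n;\sqrt n)=\sum_{Y\le4}Y^{a-b+2m}\,\xi^Y,
\end{equation}
where $\xi^Y$ has scale $Y$. The terms $\calZ[-m,\psi_m]$ have the same form with the exponent $a+b+2m$. So does the integral, with the exponent $a-b+2m_0+1$; here the rapid decay of $\tilde\Phi$ absorbs the polynomial growth in $s$.

Suppose that $b\ge a>0$. By \eqref{eq:scale}, every such sum with a non-negative exponent has norm $\spn\cdot\ll N^\epsilon$. This accounts for all the terms except the $R_m$ with $m<(b-a)/2$. In the decomposition of $S^*_{b,a}$ the roles of $a$ and $b$ are reversed, and every exponent is non-negative. This proves part 1 of Theorem \ref{thm:main}.

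For part 2, let $Y\ge2$ and $1/2\le r\le1$. The function $W(y/Y)-W(y/rY)$ is supported in $[Y/2,2Y]$, so \eqref{eq:RZ} and Lemma \ref{lem:block} give
\[
\big\|n^{-\nu}\big(R_m(n;Y\sqrt n)-R_m(n;rY\sqrt n)\big)\big\|_{\mathrm{sp}}\ll N^\epsilon\,Y^{a-b+2m+1+\epsilon}.
\]
The exponent of $Y$ is negative. Hence the limit exists, locally uniformly in $b$, and summing over $Y=2,4,8,\dots$ gives the stated bound.

For part 3, use the last estimate in \eqref{eq:scale}, with $q=1$ and $A$ large. It shows that any sum of the form \eqref{eq:Rscale} has $\ang\cdot\ll N^\epsilon$, whatever its exponent. Together with $\ang P\ll N^{-1/4}$, this bounds $\ang{n^{-\nu}S_{a,b}}$. Together with part 2 and \eqref{eq:norms}, it bounds $\ang{n^{-\nu}\Res(-m)}$. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Deduction of the upper bounds}

Let $b\ge a>0$. Theorem \ref{thm:1} follows from part 1 and \eqref{eq:norms}.

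The integers $0\le m<(b-a)/2$ are those with $m<M$, to which part 2 applies, together with $m=M$ if $\beta>0$. We claim that
\begin{equation}\label{eq:three}
n^{-\nu}E_{a,b}=\xi_1+\xi_2+\xi_3,\qquad\spn{\xi_1}\ll N^\epsilon,\qquad\|\xi_2\|_\infty\ll N^\epsilon,\qquad\ang{\xi_2}=o(1),
\end{equation}
where $\xi_3=0$ if $a$ is an odd integer or $\beta\le0$, and otherwise
\begin{equation}\label{eq:xi3}
\xi_3=n^{-\nu}R_M(n;\sqrt n)=\sum_{Y\le4}Y^{-\beta}\xi^Y.
\end{equation}
This is immediate with $\xi_2=P-n^{-\nu}\calM_{a,b}$, except when $a$ is odd and $\beta>0$.

For odd $a$, it is shown in \cite[Section 4.2]{LST} that $Z_d(-m;n)=0$ for $m\ge1$, and that $Z_d(0;n)$ is $-\frac12\zeta(-a)$ if $d\mid n$ and $0$ otherwise. So $R_M=0$ if $M\ge1$. If $M=0$, then $b\le\nu$ and
\[
n^{-\nu}R_0(n;\sqrt n)=-\tfrac12\zeta(-a)\,n^{-\nu}\sigma_b(n)+O(n^{-b/2+\epsilon}).
\]
By \eqref{eq:eiscorr}, this may be included in $\xi_2$. The claim follows.

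When $\xi_3\ne0$ we have $0<\beta\le1$. Then \eqref{eq:norms} and \eqref{eq:scale} give $\|\xi_3\|_2\ll N^\epsilon$ and
\[
\|\xi_3\|_\infty\ll N^\epsilon\max_{Y>0}Y^{-\beta}\min\{N^\theta,N^{1/4}Y^{3/2}\}=N^{\theta+\frac\beta6(1-4\theta)+\epsilon}.
\]
With \eqref{eq:three} and \eqref{eq:norms}, this proves Theorem \ref{thm:2} and the upper bound in Theorem \ref{thm:3}. \qed

\section{Correlation with a cusp form}\label{sec:corr}

We now determine which cusp forms are present in the error term. Fix $a>0$, an integer $M\ge0$ and a cusp form $F\in\calF$. Let $b$ vary in the half-plane $\Omega$ defined by $\Re b>\max\{0,a+2M-1\}$, and put
\[
\mu=\frac{b-a+1}2,\qquad\delta=\mu-M,\qquad C_N(b)=\Big\langle n^{-\nu}\Big(S_{a,b}-\sum_{0\le m<M}\Res(-m)\Big)\Big\rangle.
\]

\begin{theorem}\label{thm:corr}
As $N\to\infty$, locally uniformly for $b\in\Omega$,
\begin{equation}\label{eq:corr}
(\nu^2+t_F^2)\,C_N(b)\longrightarrow\frac{2\,\Gamma(b+1)}{(2\pi)^{b+1}\zeta(2)}\,L(\mu,F)L(\nu,F)\,\Xi_F,
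\end{equation}
where
\[
\Xi_F=\pi\cos\frac{\pi b}2+\cos\frac{\pi a}2\cdot\frac{\Gamma(a+1+M)}{\Gamma(b+1-M)}\big(B^+(\delta)+(-1)^MB^-(\delta)\big).
\]
\end{theorem}

By Theorem \ref{thm:main}, the difference of the two sides is holomorphic in $\Omega$ and is $O(N^\epsilon)$ on compact subsets. We will show that it is $O(N^{-1/5})$ on a closed disc where $\Re b$ is large in terms of $a$ and $M$. By the two-constants theorem, it is then $O(N^{-\eta})$ on each compact subset of $\Omega$, with $\eta>0$ depending on the subset. So we assume from now on that $b$ lies in such a disc.

\subsection{Extraction of the diagonal}

The calculation here resembles the ``beyond endoscopy'' calculations of Venkatesh \cite{Ven}. Put $w=s+\mu-1=s+b-\nu$ and $U(s)=\Gamma(b+1)\Gamma(s)/\Gamma(s+b+1)$. As in \cite{LST}, opening $\sigma_b$ and applying Mellin inversion to $(1-k/n)^b$ gives
\[
n^{-\nu}S_{a,b}(n)=\frac1{2\pi i}\int_{(a+2)}U(s)\,n^w\sum_{d\ge1}d^{-b}Z_d(s;n)\,ds.
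\]
Since $\Re b$ is large, we may move the line to $\Re s=-M-\frac12$. By \eqref{eq:resZ}, the residues at $s=1+a$ and $s=1$ are multiples of $\tau_\nu$ and $\tau_\mu$. The residue at $s=-m$ is $\Res(-m)$. Setting $Q_N(s)=\ang{n^w\sum_dd^{-b}Z_d(s;n)}$ and using \eqref{eq:eiscorr}, we obtain
\begin{equation}\label{eq:CN}
C_N(b)=(-1)^M\binom bMQ_N(-M)+\frac1{2\pi i}\int_{(-M-\frac12)}U(s)Q_N(s)\,ds+O(N^{-1/4}).
\end{equation}

Let $s$ lie on a fixed line with $-M-1\le\Re s<0$. By \eqref{eq:ZD} and Mellin inversion,
\[
Q_N(s)=\zeta(b+1)\sum_{c\ge1}c^{-b-1}\sideset{}{^*}\sum_{h\bmod c}\calD(s,h/c)\,\frac1{2\pi i}\int_{(2)}\tilde\omega(z)N^{z-1}L(z-w,F,-h/c)\,dz.
\]
The line $\Re z=2$ is permitted because the twisted $L$-function is entire. Apply \eqref{eq:est} and \eqref{eq:twist}, and write $v=w+1-z$. Then $Q_N(s)$ equals
\[
\frac{2\zeta(b+1)}{2\pi i}\int_{(2)}\frac{\tilde\omega(z)N^{z-1}}{(2\pi)^{2v}}\sum_{j,j'\in\{\pm\}}\gamma_j(s)B^{j'}(v)\sum_{l,m\ge1}\frac{\sigma_{-a}(l)\lambda_F(m)}{l^{1-s}m^v}\sum_{c\ge1}\frac{r_c(jl-j'm)}{c^{2z}}\,dz,
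\]
where everything converges absolutely.

Evaluate the sum over $c$ by \eqref{eq:ramsum}, and move the line to $\Re z=3/4$. The sums over $l$ and $m$ remain absolutely convergent. The only pole is at $z=1$; it comes from $j=j'$ and $l=m$, where $\zeta(2z-1)/\zeta(2z)$ has residue $1/(2\zeta(2))$. By \eqref{eq:hecke}, $\sum_l\sigma_{-a}(l)\lambda_F(l)l^{-\mu}=L(\mu,F)L(\nu,F)/\zeta(b+1)$. Using our bounds for $\gamma_\pm$ and $B^\pm$ on the new line, we conclude that
\[
Q_N(s)=Q(s)+O\big(N^{-1/4}(1+|s|)^{\Re b-1/2}\big),
\]
where
\[
Q(s)=\frac{L(\mu,F)L(\nu,F)}{\zeta(2)}\,(2\pi)^{-2w}\sum_\pm\gamma_\pm(s)B^\pm(w).
\]

When $M=0$ we also need the point $s=0$. The function $e^{s^2}(Q_N(s)-Q(s))$ is $O(N^{-1/4})$ on $\Re s=-\eta$ and is at most $N^{O(1)}$ on $\Re s=1/2$. For small $\eta$, the three lines theorem gives $Q_N(0)=Q(0)+O(N^{-1/5})$.

Insert these estimates in \eqref{eq:CN}. The error is integrable, since $U(s)\ll|s|^{-\Re b-1}$. Moreover $U(s)Q(s)\ll|s|^{-2}$ for large $|\Im s|$, so we may move the line back across $s=-M$. After simplifying the gamma factors, we arrive at
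\begin{equation}\label{eq:CI}
C_N(b)=\frac{2\,\Gamma(b+1)L(\mu,F)L(\nu,F)}{(2\pi)^{b+1}\zeta(2)}\cdot\frac1{2\pi i}\int_{(\frac12-M)}I(s)\,ds+O(N^{-1/5}),
\end{equation}
where
\[
I(s)=\frac\pi{\sin\pi s}\,\frac{\Gamma(\nu-w)}{\Gamma(\nu+1+w)}\Big(\cos\frac{\pi a}2\,B^-(w)-\cos\pi\Big(s-\frac a2\Big)B^+(w)\Big).
\]

\subsection{Evaluation of the integral}

Let $H(s)=(\nu^2-w^2)I(s)$. Since $B^\pm(w+1)=\mp(w^2+t_F^2)B^\pm(w)$, we have $H(s+1)=-(w^2+t_F^2)I(s)$. The integrand therefore telescopes:
\[
(\nu^2+t_F^2)I(s)=H(s)-H(s+1).
\]
In the strip $\frac12-M\le\Re s\le\frac32-M$, the only possible pole of $H$ is at $s=1-M$, where $w=\delta$. Its residue is
\[
-\cos\frac{\pi a}2\cdot\frac{\Gamma(a+1+M)}{\Gamma(b+1-M)}\big(B^+(\delta)+(-1)^MB^-(\delta)\big).
\]
By the reflection formula,
\[
H(s)=\pi^2\,\frac{\Gamma(w+it_F)\Gamma(w-it_F)}{\Gamma(w+\nu)\Gamma(w-\nu)}\cdot\frac{\iota_F\cos\frac{\pi a}2\cosh\pi t_F-\cos\pi(s-\frac a2)\cos\pi w}{\sin\pi s\,\sin\pi(w-\nu)}.
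\]
As $\Im s\to\pm\infty$ in the strip, the gamma quotient tends to $1$, so $H(s)$ tends uniformly to $H_\pm=\pi^2e^{\mp\pi i(b+1)/2}$. Integrating $H$ around a tall rectangle gives
\[
\frac{\nu^2+t_F^2}{2\pi i}\int_{(\frac12-M)}I(s)\,ds=\frac{H_--H_+}{2\pi i}-\operatorname*{res}_{s=1-M}H(s)=\Xi_F.
\]
With \eqref{eq:CI}, this proves Theorem \ref{thm:corr}. \qed

\section{Proof of Theorems \ref{thm:3} and \ref{thm:4}}\label{sec:lower}

We return to real $b\ge a>0$ with $b-a=2M+\beta$. Then $b\in\Omega$, $\delta=(1+\beta)/2$, and $\nu>\mu\ge1/2$. By the remark following \eqref{eq:Mtau},
\[
\ang{n^{-\nu}E_{a,b}}=C_N(b)+O(N^{-1/4}).
\]

\subsection{The lower bound in mean square}

By the Cauchy--Schwarz inequality, it suffices to find one cusp form $F$ with $|C_N(b)|\gg1$ for large $N$. We take $F$ to be holomorphic of weight $k=2\kappa+1$, so that
\[
\frac{\Xi_F}\pi=\cos\frac{\pi b}2+i^k\cos\frac{\pi a}2\cdot\frac{\Gamma(a+1+M)}{\Gamma(b+1-M)}\cdot\frac{\Gamma(\kappa+\delta)}{\Gamma(\kappa+1-\delta)}.
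\]
Let $\Delta$ be the discriminant form and $E_4$ the Eisenstein series of weight $4$. The forms $\Delta E_4^j$ are positive on the imaginary axis, so their $L$-functions are positive on $(0,\infty)$. They include the eigenforms of weights $12$ and $16$.

Suppose first that $a$ and $b$ are not both odd integers, so that the two cosines do not both vanish. If $\beta\ne0$, the last gamma quotient is strictly monotone in $\kappa$, and $\Xi_F\ne0$ for at least one of $k=12$ and $k=16$. If $\beta=0$, then $a$ is not odd, and $\Xi_F=\pi((-1)^M+i^k)\cos\frac{\pi a}2$. We take $k=12$ if $M$ is even. If $M$ is odd we take $k=18$, noting that $\mu\ge3/2$. In every case the right side of \eqref{eq:corr} is nonzero, as required.

Now suppose that $a$ and $b$ are both odd, and are not one of the nine pairs. Then there are nonzero cusp forms of weight $k=a+b+2$. Some eigenform $F$ of this weight has $L(\mu,F)\ne0$. Indeed, if $b>a$ then $\mu\ge3/2$; if $b=a$ then $4\mid k$, and we expand $\Delta E_4^{(k-12)/4}$ in eigenforms. For this $F$ we have $\nu^2+t_F^2=0$. The convergence in \eqref{eq:corr} is locally uniform, so we may differentiate it in $b$. Since $\Xi_F=\pi\cos\frac{\pi b}2$ has a simple zero, $\nu C_N(b)$ tends to a nonzero limit. This completes the proof of Theorem \ref{thm:3}. \qed

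\subsection{Isolating a Hecke eigenvalue}

The following lemma lets us recover $\lambda_F(q)$ from the values of the error term at multiples of $q$.

\begin{lemma}\label{lem:isolate}
There are an absolute constant $\eta_0>0$ and a constant $\rho=\rho(F,p)\ne0$ such that, for every $\xi$,
\[
\ang\xi_q=\rho\,\lambda_F(q)\ang\xi+O\big(q^{\theta+\epsilon}(N/q)^{-\eta_0}\spn\xi\big).
\]
\end{lemma}

\begin{proof}
The function $\xi-\xi_\Theta$ contributes $O(q^{\theta+\epsilon}\|\xi-\xi_\Theta\|_\infty)$ to each side, so it suffices to treat $\xi_\Theta$. Put $N'=N/q$.

Removing the Euler factor at $p$ multiplies the Rankin--Selberg series by a function which is holomorphic and bounded for $\Re z\ge3/4$, uniformly in $f$, and nonzero at $z=1$. By multiplicativity and Mellin inversion,
\[
\ang{\lambda_f}_q=\lambda_f(q)\Big(\rho'\,\mathbf 1_{f=F}+O\big(N'^{-1/4}(1+|t_f|)^{A_0}\big)\Big),\qquad\rho'\ne0.
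\]
We use this for $f=F$, and in the dyadic ranges with $T\le T_0:=N'^{1/(8A_0)}$. The errors contribute $O(q^{\theta+\epsilon}N'^{-1/8}\|\Theta\|_*)$. By the Cauchy--Schwarz inequality and the large sieve, the forms $f\ne F$ in a range with $T>T_0$ contribute
\[
\ll q^{\theta+\epsilon}N'^{\epsilon}(1+TN'^{-1/2})\|\Theta\|_{(T)}\le q^{\theta+\epsilon}N'^{\epsilon}(T_0^{-1}+N'^{-1/2})\,T\|\Theta\|_{(T)}.
\]
Thus, with $\eta_0=1/(9A_0)$ and some $\rho_1\ne0$,
\[
\ang{\xi_\Theta}_q=\rho_1\lambda_F(q)\Theta(F)+O(q^{\theta+\epsilon}N'^{-\eta_0}\|\Theta\|_*).
\]
In the same way, $\ang{\xi_\Theta}=\rho_0\Theta(F)+O(N^{-\eta_0}\|\Theta\|_*)$ with $\rho_0\ne0$. Take $\rho=\rho_1/\rho_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:4}}

Let $F$ be a Maass cusp form. Since $b\ge a+1$, we have $\mu\ge1$ and $L(\mu,F)L(\nu,F)\ne0$. Hence $\ang{n^{-\nu}E_{a,b}}$ has a nonzero limit whenever
\[
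\Xi_F=\pi\cos\frac{\pi b}2+\cos\frac{\pi a}2\cdot\frac{\Gamma(a+1+M)}{\Gamma(b+1-M)}\,|\Gamma(\delta+it_F)|^2\big(\cos\pi\delta+(-1)^M\iota_F\cosh\pi t_F\big)
\]
is nonzero. The last factor never vanishes, because $\cosh\pi t_F>1$. So if exactly one of $a,b$ is an odd integer, then $\Xi_F\ne0$ for every $F$.

Suppose that neither is. If $\beta\ne0$, the second term has order $|t_F|^\beta$ by Stirling's formula, so $\Xi_F\ne0$ for all but finitely many $F$. If $\beta=0$, then $\Xi_F=\pi(-1)^M(1+\iota_F)\cos\frac{\pi a}2$, which is nonzero for every even $F$.

Finally, for fixed $M$, $F$ and non-odd $a$, the function $\Xi_F$ is holomorphic in $b\in\Omega$ and nonzero at odd integers. So for all but countably many $b$, we have $\Xi_F\ne0$ for every $F$.

Let $p^{\vartheta(F,p)}$ be the larger absolute value of the two Satake parameters of $F$ at $p$. If $\vartheta(F,p)>0$, these parameters are real and of the same sign, so $|\lambda_F(q)|\ge q^{\vartheta(F,p)}$ for every power $q$ of $p$. It follows that $\theta=\sup_{F,p}\vartheta(F,p)$.

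\medskip
For part 1, we may assume that $\xi_3=0$ in \eqref{eq:three} and that $\Xi_F\ne0$ for all $F$. Theorem \ref{thm:2} gives the upper bound, and if $\theta=0$ then Theorem \ref{thm:3} gives the lower bound. It remains to rule out an estimate $E_{a,b}(n)\ll n^{\nu+\theta'}$ with $0<\theta'<\theta$.

Assume such an estimate, and fix $\gamma>0$ with $(1+\gamma)\theta'<\theta$. For any $F$ and $p$, we have $\ang{\xi_1}_q\ll\|\xi_1\|_\infty\ll N^{\theta'}$, while $\ang{\xi_1}$ has a nonzero limit. Lemma \ref{lem:isolate}, with $N=q^{1+\gamma}$, gives
\[
\lambda_F(q)\ll q^{(1+\gamma)\theta'}+q^{\theta-\gamma\eta_0+\epsilon}.
\]
Letting $q\to\infty$, we find that $\vartheta(F,p)\le\max\{(1+\gamma)\theta',\theta-\gamma\eta_0\}$. This bound is less than $\theta$ and is independent of $F$ and $p$, which is a contradiction.

\medskip
For part 2, it suffices to show that $\vartheta(F,p)=0$ whenever $\Xi_F\ne0$. Take $N=q^{1+2/\eta_0}$. Split \eqref{eq:xi3} as $\xi_3=\xi_3'+\xi_3''$, where $\xi_3''$ contains the terms with $Y<1/q$. For these terms $qY^2<Y$, so \eqref{eq:scale} with $A=2$ gives
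\[
|\ang{\xi_3''}|+|\ang{\xi_3''}_q|\ll N^\epsilon/q=o(1).
\]
Put $\xi=\xi_1+\xi_3'=n^{-\nu}E_{a,b}-\xi_2-\xi_3''$. Then $\spn\xi\ll qN^\epsilon$, and $\ang\xi$ has a nonzero limit. By hypothesis, $\ang\xi_q\ll N^\epsilon$. Lemma \ref{lem:isolate} now gives
\[
\lambda_F(q)\ll N^\epsilon(1+q^{\theta-1})\ll q^{\epsilon},
\]
so that $\vartheta(F,p)=0$. \qed

\section{Possible further improvements}\label{sec:last}

We have not proved that $E_{a,b}(n)\ll n^{\nu+\epsilon}$ for every $n$. By Theorem \ref{thm:4}, a proof for all parameters would establish the Ramanujan--Petersson conjecture for $\SL_2(\ZZ)$. Any uniform improvement of the exponent $7/64$ in Theorem \ref{thm:1} is equivalent to the same improvement of the bound for $\theta$.

One gap is not accounted for by $\theta$. If $a$ is not an odd integer and $\beta>0$, we have shown that
\[
E_{a,b}(n)=R_M(n;\sqrt n)+O(n^{\nu+\theta+\epsilon}),
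\]
but we can absorb $R_M$ into the error only in mean square. Our pointwise estimate for it balances Weil's bound against the spectral bound, as Sarnak and Tsimerman \cite{ST} do for sums of Kloosterman sums. One could improve it by finding cancellation in $\sum_{c\asymp C}\Kl(n,\pm l;c)$ for small $l$ and for $C$ near $n^{(1+2\theta)/3}$. We do not know how to do this.

\end{document}
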